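\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\ot}{\otimes}
\newcommand{\hk}{\mathbin{\lrcorner}}
\DeclareMathOperator{\crk}{cr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{On the complexity of cactus rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
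We determine the computational complexity of cactus rank. For forms of any
fixed degree at least three, and for three-way tensors, deciding whether the
cactus rank is at most $r$ is polynomial time equivalent to deciding whether
a system of polynomial equations has a solution in the ground field. In
particular it is NP-hard. We also show that cactus rank is NP-hard to
approximate within some constant factor.
\end{abstract}

\maketitle

\section{Introduction}

All fields in this article have characteristic zero.

The rank of a form or a tensor is the least number of rank one elements
needed to span it. Allowing finite schemes in place of finite sets leads to
the cactus rank, see \cite{IK,RS,BB}. In computational complexity this
invariant appears as a barrier: lower bounds for rank obtained from ranks of
matrices depending linearly on the tensor are already lower bounds for cactus
rank, see \cite{Gal,Bucz}. In symbolic computation it is the quantity that
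moment matrix methods naturally compute, see \cite{BBM,BT}. Rank has been
known to be NP-hard since \cite{Has}. Cactus rank is often far smaller, and in
fixed degree linear algebra determines it up to a constant factor, so one
might hope that it is the easier of the two. In this article we show that it
is exactly as hard.

\subsection{Definitions and conventions}
Let $\kk$ be a field and let $\mathcal X\subset\PP W$ be a variety over $\kk$
that spans $\PP W$. The \emph{cactus rank} $\crk_\kk(w)$ of $w\in W$ is the
least length of a finite subscheme $R\subset \mathcal X$, defined over $\kk$,
whose linear span contains $w$. For a form $F\in S^dV$ we take
$\mathcal X=v_d(\PP V)$, and for a three-way tensor
$T\in V_1\ot V_2\ot V_3$ we take
$\mathcal X=Seg(\PP V_1\times\PP V_2\times\PP V_3)$. The usual rank of $T$
over $\kk$ is written $\mathbf R_\kk(T)$, so that
$\crk_\kk(T)\le \mathbf R_\kk(T)$.

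Inputs to algorithms have rational coefficients written in binary, and the
degree $d$ is fixed. An object defined over $\QQ$ keeps its name after scalars
are extended to $\kk$. We write $\mathrm{HN}(\kk)$ for the problem of deciding
whether a finite system of polynomial equations with rational coefficients has
a solution in $\kk$.

\subsection{Results on the cactus rank of forms and tensors}

Our main result says that every system of equations is encoded by a single
cactus rank, over all fields at once.

\begin{theorem}\label{thm_main}
Fix $d\ge3$. There is a polynomial time algorithm which takes a system $S$ of
polynomial equations with rational coefficients, and returns a form $F$ of
degree $d$ with rational coefficients and an integer $r$, such that for every
field $\kk$:
\begin{enumerate}
\item if $S$ has a solution in $\kk$, then $\crk_\kk(F)=r$, and
\item if $S$ has no solution in $\kk$, then $\crk_\kk(F)>r$.
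\end{enumerate}
The same holds with a three-way tensor in place of $F$.
\end{theorem}

\begin{corollary}\label{cor_equiv}
Fix a field $\kk$ and $d\ge 3$. Given a form $F$ of degree $d$ and an integer
$r$, deciding whether $\crk_\kk(F)\le r$ is polynomial time equivalent to
$\mathrm{HN}(\kk)$, and similarly for three-way tensors. In particular these
problems are NP-hard over every $\kk$, complete for the existential theory of
the reals over $\RR$, and equivalent to Hilbert's tenth problem for $\QQ$ over
$\QQ$.
\end{corollary}

The difficulty persists if one only asks for an approximation:

\begin{theorem}\label{thm_approx}
There is an absolute constant $\varepsilon>0$ such that for every field $\kk$
and every $d\ge3$ it is NP-hard, given a form $F$ of degree $d$ and an integer
$r$, to distinguish between
\[
\crk_\kk(F)\le r \qquad\text{and}\qquad
\crk_\kk(F)\ge(1+\varepsilon/d)\,r .
\]
For three-way tensors it is NP-hard to distinguish between
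$\mathbf R_\kk(T)\le r$ and $\crk_\kk(T)\ge(1+\varepsilon)\,r$.
\end{theorem}

\begin{remark}
Theorem \ref{thm_approx} fails for large constant factors, unless
$\mathrm P=\mathrm{NP}$. If $\rho$ is the largest rank of a catalecticant
matrix of $F$, then $\rho\le\crk_\kk(F)\le(d+1)\rho$, the upper bound being a
consequence of \cite{BR}.
\end{remark}

\begin{remark}
The analogous statements for rank are known. Following H{\aa}stad's theorem
\cite{Has}, the equivalence of tensor rank with $\mathrm{HN}(\kk)$ was proved
by Shitov \cite{Shi} and by Schaefer and \v Stefankovi\v c \cite{SS}, and
\cite{Shi} also shows that symmetric rank is NP-hard. Hardness of approximating
tensor rank is due to Swernofsky \cite{Swe} and to Bl\"aser, Ikenmeyer, Jindal
and Lysikov \cite{BIJL}. The lower bounds in these reductions concern sums of
rank one tensors, and do not address nonreduced schemes. For cactus rank there
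are algorithms, see \cite{BT}, but we know of no earlier hardness result.
\end{remark}

Both theorems follow from a comparison with a problem of linear algebra. Let
$\cP=(P_1,\dots,P_m)$ be a list of $m\ge 1$ nonempty affine subspaces of
$\QQ^s$. Put $|\cP|=\sum_l(\dim P_l+1)$, and let $\mu_\kk(\cP)$ be the least
dimension of a linear subspace of $\kk^s$ that meets $P_l(\kk)$ for every $l$.

\begin{theorem}\label{thm_formula}
Fix $d\ge3$. Given $\cP$ and an integer $K\ge1$, one can construct the
following over $\QQ$, in time polynomial in $K$ and the size of $\cP$.
\begin{enumerate}
\item\label{item_form} A form $F$ of degree $d$ and a positive integer
$q\le 8dK|\cP|$, such that for every field $\kk$
\[
2q+\tfrac{2K}{K+5}\,\mu_\kk(\cP)\ \le\ \crk_\kk(F)\ \le\ 2q+2\mu_\kk(\cP).
\]
\item\label{item_tensor} A three-way tensor $T$ and a positive integer
$q\le 2K|\cP|$, such that for every field $\kk$
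\[
q+\tfrac{K}{K+1}\,\mu_\kk(\cP)\ \le\ \crk_\kk(T)\ \le\ \mathbf R_\kk(T)\ \le\
q+\mu_\kk(\cP).
\]
\end{enumerate}
In particular $\crk_\kk(F)=2q+2\mu_\kk(\cP)$ if $K\ge10\mu_\kk(\cP)$, and
$\crk_\kk(T)=q+\mu_\kk(\cP)$ if $K\ge\mu_\kk(\cP)$.
\end{theorem}

The form $F$ is built from sums of two tangent vectors to a Veronese variety.
Choosing a point of $P_l$ corresponds to choosing the direction of a scheme of
length two with fixed support.

\begin{remark}
The number $\mu_\kk(\cP)$ is the least rank of a matrix whose $l$-th column
lies in $P_l(\kk)$. The idea of reaching tensor rank through such matrix
completion problems comes from \cite{Der,Shi,SS,BIJL}. The new ingredient is a
lower bound valid for all finite schemes. Our argument does not pass to
limits, and we make no claim about border cactus rank.
\end{remark}

\subsection{Overview}
In \S\ref{sec_spans} we describe spans of finite schemes in terms of algebras.
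In \S\ref{sec_veronese} we prove Theorem \ref{thm_formula} for forms, and in
\S\ref{sec_segre} for tensors. In \S\ref{sec_complexity} we encode polynomial
equations and vertex covers by affine subspaces, and deduce Theorem
\ref{thm_main}, Corollary \ref{cor_equiv} and Theorem \ref{thm_approx}.

\section{Spans of finite schemes}\label{sec_spans}

The material of this section is standard, compare \cite{IK,BB} and
\cite[\S4]{JJ}. We include proofs because $\kk$ need not be algebraically
closed.

\subsection{Presentations}
We view $S^eV$ as the space of forms of degree $e$ on $V^*$. The ring
$\Sym V^*$ acts on $\Sym V$ by differentiation, written $\Theta\hk g$.

A \emph{presentation} on $V$ is a finite dimensional commutative $\kk$-algebra
$A$, together with a linear map $\varphi\colon V^*\to A$ whose image contains a
unit. Then $\varphi(u)$ is a unit for general $u\in V^*$. We extend $\varphi$
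to a ring homomorphism $\Sym V^*\to A$. Let $\langle A\rangle_e\subset S^eV$ be
the linear space of forms
\[
\alpha\longmapsto\lambda(\varphi(\alpha)^e),\qquad \lambda\in A^*.
\]
By polarization, $g\in\langle A\rangle_e$ if and only if there is
$\lambda\in A^*$ with $\lambda(\varphi(\Theta))=\Theta\hk g$ for all
$\Theta\in S^eV^*$. A product of presentations is a presentation, and
$\langle A_1\times A_2\rangle_e=\langle A_1\rangle_e+\langle A_2\rangle_e$.

\begin{lemma}\label{lem_presentation}
Let $0\ne F\in S^dV$. Then $\crk_\kk(F)$ is the least dimension of a
presentation $A$ with $F\in\langle A\rangle_d$. For general $u\in V^*$ there
are such an $A$ of least dimension and $\lambda\in A^*$ such that:
\begin{enumerate}
\item $\varphi(u)=1$,
\item $\lambda(\varphi(\Theta))=\Theta\hk F$ for all $\Theta\in S^dV^*$, and
\item the bilinear form $(a,b)\mapsto\lambda(ab)$ on $A$ is nondegenerate.
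\end{enumerate}
\end{lemma}

\begin{proof}
A finite scheme $R\subset\PP V$ lies in an affine chart $u\ne0$, because $\kk$
is infinite. Its coordinate ring $A$, with $\varphi(\alpha)=\alpha/u$, is a
presentation, and $\langle A\rangle_d$ is the span of $v_d(R)$.

Conversely, let $A$ be a presentation and let $\varphi(u)$ be a unit. Dividing
$\varphi$ by $\varphi(u)$ does not change $\langle A\rangle_d$, so we may
assume $\varphi(u)=1$. The subalgebra generated by $\varphi(V^*)$ is then the
coordinate ring of a subscheme of the chart $u\ne0$, of length at most
$\dim A$, with the same span.

Finally, the radical of the form $\lambda(ab)$ is an ideal contained in
$\ker\lambda$. One may divide $A$ by it, so it is zero when $\dim A$ is least.
\end{proof}

\subsection{Three constructions}

\begin{example}\label{ex_tangent}
Let $0\ne a\in U$ and let $Z\subset U$ be a linear subspace. Take
$B=\kk\oplus Z^*$, with $Z^*$ an ideal of square zero, and
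$\varphi(\alpha)=\alpha(a)+\alpha|_Z$. Then $\dim B=1+\dim Z$ and
$\langle B\rangle_e=\langle a^e\rangle+a^{e-1}Z$.
\end{example}

\begin{example}\label{ex_apolar}
Let $U=\langle h\rangle\oplus U'$ and let $G\subset S^eU'$ be a linear
subspace. Write $\partial G\subset\Sym U'$ for the span of all derivatives, of
all orders $\ge0$, of elements of $G$. It is the dual space of the graded
algebra $B=\Sym (U'^*)/\Ann(G)$. Put
$\varphi(\alpha)=\alpha(h)+\alpha|_{U'}$. Expanding $\varphi(\alpha)^e$ gives
\[
\langle B\rangle_e=\langle h^{e-\deg\gamma}\gamma\mid
\gamma\in\partial G\text{ homogeneous}\rangle ,
\]
so $\dim\langle B\rangle_e=\dim B$. If $G=0$, both spaces are zero.
\end{example}

The third construction is Nagata's idealization, which Stanley \cite{Sta} used
to produce Gorenstein algebras.

\begin{lemma}\label{lem_double}
Let $(B,\psi)$ be a presentation on $U$, let
$f_1,\dots,f_q\in\langle B\rangle_e$, and let $y_1,\dots,y_q$ be a basis of a
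space $Y$. Then $F=\sum_\nu y_\nu f_\nu\in S^{e+1}(U\oplus Y)$ has cactus rank
at most $2\dim B$.
\end{lemma}

\begin{proof}
Write $f_\nu(\alpha)=\lambda_\nu(\psi(\alpha)^e)$ with $\lambda_\nu\in B^*$.
Let $A=B\oplus B^*$, where the $B$-module $B^*$ is an ideal of square zero.
For $\alpha\in U^*$ and $\eta\in Y^*$ put
$\varphi(\alpha+\eta)=\psi(\alpha)+\sum_\nu\eta(y_\nu)\lambda_\nu$. This is a
presentation. Let $\lambda\in A^*$ vanish on $B$ and be evaluation at $1$ on
$B^*$. Then
\[
\lambda\bigl(\varphi(\alpha+\eta)^{e+1}\bigr)
=(e+1)\sum_\nu\eta(y_\nu)\lambda_\nu(\psi(\alpha)^e)=(e+1)F(\alpha+\eta).
\qedhere
\]
\end{proof}

\section{The Veronese variety: proof of Theorem
\ref{thm_formula}\ref{item_form}}\label{sec_veronese}

Throughout this section $e=d-1\ge2$ and $\mu=\mu_\kk(\cP)$.

\subsection{The form}\label{sec_the_form}
Regard the $P_l$ as affine subspaces of a space $X$ with basis
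$x_1,\dots,x_s$. Let $J'$ and $J''$ be disjoint index sets, each consisting of
$K$ copies of every $l\in\{1,\dots,m\}$, and let $J=J'\sqcup J''$. We take
$0\notin J$. If $j\in J$ is a copy of $l$, write
\begin{equation}\label{equ_Pj}
P_j:=P_l=p_{j,0}+\langle p_{j,1},\dots,p_{j,n_j}\rangle,\qquad n_j=\dim P_l .
\end{equation}
Let $U$ be obtained from $X$ by adjoining new variables $h$, $a_0$, $a_j$ and
$b_{j,i}$, where $j\in J$ and $0\le i\le n_j$. Define
\[
g_{j,i}=a_j^{e-1}b_{j,i}+a_0^{e-1}p_{j,i},\qquad
G=\langle g_{j,i}\mid j\in J,\ i\ge1\rangle .
\]
Note that the forms $g_{j,0}$ are left out of $G$. Let $B_h$ be the
presentation attached to $h$ and $G$ in Example \ref{ex_apolar}, and put
\[
Q=\langle B_h\rangle_e\ \oplus\ \langle a_0^e\rangle\ \oplus\
\bigoplus_{j\in J}\langle a_j^e,\ g_{j,0}\rangle\ \subset\ S^eU .
\]
The sum is direct: the part of $\langle B_h\rangle_e$ of degree zero in $h$ is
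$G$, and each $g_{j,i}$ has its own variable $b_{j,i}$. Thus
\begin{equation}\label{equ_q}
q:=\dim Q=\dim B_h+1+2|J| .
\end{equation}
The derivatives of one $g_{j,i}$ span a space of dimension at most $4e$, so
\[
q\le 8eK\sum_l\dim P_l+1+4Km\le 8dK|\cP| .
\]
Choose a basis $f_1,\dots,f_q$ of $Q$ over $\QQ$, let $Y$ have basis
$y_1,\dots,y_q$, and set
\[
V=U\oplus Y,\qquad F=\sum_{\nu=1}^q y_\nu f_\nu\in S^dV .
\]
For fixed $d$ all of this is computed in polynomial time by linear algebra.

\subsection{The upper bound}
Let $Z\subset X$ be a subspace of dimension $\mu$ over $\kk$ that meets every
$P_j(\kk)$, say at
\[
z_j=p_{j,0}+\sum_{i\ge1}t_{j,i}p_{j,i}.
\]
Put $b_j=b_{j,0}+\sum_{i\ge1}t_{j,i}b_{j,i}$. Apply Example \ref{ex_tangent} to
$(a_0,Z)$ and to each pair $(a_j,\langle b_j\rangle)$, and let $B$ be the
product of these presentations with $B_h$. By \eqref{equ_q},
\[
\dim B=\dim B_h+(1+\mu)+2|J|=q+\mu .
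\]
The space $\langle B\rangle_e$ contains $\langle B_h\rangle_e$, $a_0^e$ and all
$a_j^e$. It also contains
\[
g_{j,0}=a_j^{e-1}b_j+a_0^{e-1}z_j-\sum_{i\ge1}t_{j,i}g_{j,i}.
\]
So $Q\subset\langle B\rangle_e$, and Lemma \ref{lem_double} gives
$\crk_\kk(F)\le 2q+2\mu$.

\subsection{An isotropic subspace}
Denote by $\alpha_0,\alpha_j,\beta_{j,i},\xi_w\in V^*$ the elements of the dual
basis corresponding to $a_0,a_j,b_{j,i},x_w$. Take $A$, $\varphi$, $\lambda$
and $u$ as in Lemma \ref{lem_presentation}, so $\dim A=\crk_\kk(F)$. As $u$ is
general, we may assume $u_j:=u(a_j)\ne0$ for all $j\in J$. Put
\[
L=\sum_{j\in J}u_j\alpha_j\in V^* .
\]
We omit $\varphi$ from the notation when an operator is regarded as an element
of $A$. Since $u=1$ in $A$, multiplying an operator by $u$ does not change this
element.

The map $\eta\mapsto\eta\hk F$ is an isomorphism $Y^*\to Q$, and
\begin{equation}\label{equ_pairing}
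\lambda(\eta\Theta)=\Theta\hk(\eta\hk F)\qquad
\text{for }\eta\in Y^*,\ \Theta\in S^eV^* .
\end{equation}
Let $E=\varphi(Y^*)\subset A$, and take orthogonal complements with respect to
the form $\lambda(ab)$. By \eqref{equ_pairing}, $\dim E=q$, and
\begin{equation}\label{equ_perp}
\Theta\in S^eV^*\text{ and }\Theta\hk Q=0\quad\Longrightarrow\quad
\Theta\in E^\perp .
\end{equation}
The forms in $Q$ do not involve the variables $y_\nu$. So \eqref{equ_perp}
applies to $\Theta=u^{e-2}v\eta$ for all $v\in V^*$ and $\eta\in Y^*$, and we
obtain
\begin{equation}\label{equ_almost_ideal}
vE\subset E^\perp\qquad\text{for all }v\in V^* .
\end{equation}
Taking $v=u$ shows $E\subset E^\perp$. Hence
\[
D:=E^\perp/E
\]
inherits a nondegenerate symmetric bilinear form, and
\[
c:=\dim D=\crk_\kk(F)-2q .
\]
We will find two mutually orthogonal subspaces of $D$, each of dimension almost
$\mu$.

\subsection{Operators annihilating $Q$}

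\begin{lemma}\label{lem_operators}
Let $j,j'\in J$ be distinct and let $1\le w\le s$. The following operators of
degree $e$ annihilate $Q$, and so define elements of $E^\perp$:
\begin{enumerate}
\item\label{op_cross} $L^{e-2}\alpha_j\beta_{j',i}$ for $0\le i\le n_{j'}$,
\item\label{op_x} $\alpha_0^{e-2}\alpha_j\xi_w$,
\item\label{op_aa} $u^{e-2}\alpha_j\alpha_{j'}$,
\item\label{op_zero} $L^{e-2}(u-u_j\alpha_j)\beta_{j,0}$, and
\item\label{op_zeta}
$\displaystyle\zeta_w:=\alpha_0^{e-1}\xi_w-
\sum_{j\in J}\sum_{i=0}^{n_j}\xi_w(p_{j,i})\,u_j^{1-e}L^{e-1}\beta_{j,i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a monomial occurs in an element of $Q$ and contains $a_j$, then its other
variables are among $h$ and $b_{j,0},\dots,b_{j,n_j}$. This proves
\ref{op_cross}--\ref{op_aa}. The only such monomial containing $b_{j,0}$ is
$a_j^{e-1}b_{j,0}$, and $b_{j,0}$ occurs in no other monomial of an element of
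$Q$. So $\beta_{j,0}\hk Q=\langle a_j^{e-1}\rangle$, which is annihilated by
$u-u_j\alpha_j$. This proves \ref{op_zero}.

The space $Q$ is spanned by the powers $a_0^e$ and $a_j^e$, by forms divisible
by $h$, and by the $g_{j,i}$ with $i\ge 0$. The operator $\zeta_w$ annihilates
the first two kinds, and
\[
\zeta_w\hk g_{j,i}=(e-1)!\,\xi_w(p_{j,i})
-\xi_w(p_{j,i})\,u_j^{1-e}\,(e-1)!\,u_j^{e-1}=0 .\qedhere
\]
\end{proof}

By \ref{op_zeta} there is a well defined linear map
\[
\pi\colon D\to X,\qquad \pi(\delta)=\sum_{w=1}^s\lambda(\delta\zeta_w)\,x_w .
\]

\subsection{Recovering points of the affine spaces}
For $\eta\in Y^*$ let $\kappa_j(\eta)$ be the coefficient of $a_j^{e-1}b_{j,0}$
in $\eta\hk F$. Since $g_{j,0}\in Q$, the functionals $\kappa_j$, $j\in J$, are
linearly independent. Define
\[
Y_1=\{\eta\in Y^*\mid L\eta\in E\text{ and }\alpha_0\eta\in E\}.
\]
By \eqref{equ_almost_ideal} this is the kernel of a linear map
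$Y^*\to D\oplus D$, so it has codimension at most $2c$. Also by
\eqref{equ_almost_ideal}, each $\alpha_j\eta$ has a class $[\alpha_j\eta]\in D$.

\begin{lemma}\label{lem_point}
Suppose $\eta\in Y_1$ and $\kappa_j(\eta)\ne0$. Then $\pi[\alpha_j\eta]$ is a
nonzero scalar times a point of $P_j(\kk)$.
\end{lemma}

\begin{proof}
By the definition of $Y_1$,
\begin{equation}\label{equ_vanishing}
\lambda(\eta L\cdot a)=\lambda(\eta\alpha_0\cdot a)=0\qquad
\text{for all }a\in E^\perp .
\end{equation}
Expand $\zeta_w$ and regroup the factors, using that $A$ is commutative:
\[
\lambda(\alpha_j\eta\,\zeta_w)=
\lambda\bigl(\eta\alpha_0\cdot\alpha_0^{e-2}\alpha_j\xi_w\bigr)
-\sum_{j',i}\xi_w(p_{j',i})\,u_{j'}^{1-e}\,
\lambda\bigl(\eta L\cdot L^{e-2}\alpha_j\beta_{j',i}\bigr).
\]
The first term and all terms with $j'\ne j$ vanish, by \eqref{equ_vanishing}
and Lemma \ref{lem_operators}\ref{op_cross},\ref{op_x}. Therefore
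\[
\pi[\alpha_j\eta]=\sum_{i=0}^{n_j}t_i\,p_{j,i},\qquad\text{where}\quad
t_i=-u_j^{1-e}\,\lambda\bigl(\eta L^{e-1}\alpha_j\beta_{j,i}\bigr).
\]
It remains to see that $t_0\ne0$. Apply \eqref{equ_vanishing} to the operator
in Lemma \ref{lem_operators}\ref{op_zero}, then use $u=1$ and
\eqref{equ_pairing}:
\[
u_j\,\lambda\bigl(\eta L^{e-1}\alpha_j\beta_{j,0}\bigr)
=\lambda\bigl(\eta L^{e-1}\beta_{j,0}\bigr)
=(e-1)!\,u_j^{e-1}\kappa_j(\eta).
\]
Thus $t_0=-(e-1)!\,\kappa_j(\eta)/u_j\ne0$.
\end{proof}

\subsection{The lower bound}
The $\kappa_j$ are independent, so at most $2c$ of them vanish identically on
$Y_1$. As $\kk$ is infinite, we can fix $\eta\in Y_1$ with
$\kappa_j(\eta)\ne0$ for all but at most $2c$ indices $j$. Next let
\[
Y_2=\{\eta'\in Y_1\mid \eta\eta'\in E\}.
\]
By \eqref{equ_almost_ideal} this has codimension at most $c$ in $Y_1$, and so
at most $3c$ in $Y^*$. Fix $\eta'\in Y_2$ with $\kappa_j(\eta')\ne0$ for all
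but at most $3c$ indices $j$. Consider the subspaces of $D$
\[
W=\langle[\alpha_j\eta]\mid j\in J'\rangle,\qquad
W'=\langle[\alpha_{j}\eta']\mid j\in J''\rangle .
\]
If $j\in J'$ and $j'\in J''$, then $\alpha_j\alpha_{j'}\in E^\perp$ by Lemma
\ref{lem_operators}\ref{op_aa}, while $\eta\eta'\in E$. Hence
\[
\lambda(\alpha_j\eta\cdot\alpha_{j'}\eta')
=\lambda(\alpha_j\alpha_{j'}\cdot\eta\eta')=0 .
\]
So $W$ and $W'$ are orthogonal, and since the form on $D$ is nondegenerate,
\begin{equation}\label{equ_two_spaces}
\dim W+\dim W'\le c .
\end{equation}

By Lemma \ref{lem_point}, the subspace $\pi(W)$ meets $P_l(\kk)$ unless
$\kappa_j(\eta)=0$ for all $K$ copies $j\in J'$ of $l$. This happens for at
most $2c/K$ values of $l$. Adjoining to $\pi(W)$ one point from each of these
$P_l$ gives a subspace meeting them all. The same applies to $W'$, so
\[
\mu\le\dim W+\frac{2c}{K},\qquad \mu\le\dim W'+\frac{3c}{K}.
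\]
With \eqref{equ_two_spaces} this yields $2\mu\le(1+5/K)\,c$, that is,
\[
c\ \ge\ \frac{2K}{K+5}\,\mu\ =\ 2\mu-\frac{10\mu}{K+5}.
\]
If $K\ge10\mu$ the right hand side exceeds $2\mu-1$, and the upper bound forces
$c=2\mu$. \qed

\section{The Segre product: proof of Theorem
\ref{thm_formula}\ref{item_tensor}}\label{sec_segre}

\subsection{The tensor and the upper bound}
Now let $J$ consist of $K$ copies of every $l\in\{1,\dots,m\}$, and keep the
notation $\mu$, $X$ and \eqref{equ_Pj}. Let $U_1$ have basis $a_0$ and $a_j$,
$j\in J$. Let $U_2$ be obtained from $X$ by adjoining the variables $b_{j,i}$.
Let $Q\subset U_1\ot U_2$ be the span of the matrices
\begin{align*}
g_{j,i}&=a_j\ot b_{j,i}+a_0\ot p_{j,i} &&(j\in J,\ 0\le i\le n_j),\\
g'_{j,i}&=a_0\ot b_{j,i}+a_j\ot p_{j,i} &&(j\in J,\ 1\le i\le n_j).
\end{align*}
These are linearly independent, so $q:=\dim Q=\sum_j(2n_j+1)\le2K|\cP|$. Let
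$T\in Q^*\ot U_1\ot U_2$ be the tensor given by the inclusion of $Q$. The
matrices above are its slices.

Let $Z$, $z_j$, $t_{j,i}$ and $b_j$ be as in the upper bound of
\S\ref{sec_veronese}. Then
\begin{align*}
g_{j,i}\pm g'_{j,i}&=(a_j\pm a_0)\ot(b_{j,i}\pm p_{j,i})\qquad (i\ge1),\\
g_{j,0}&=a_j\ot b_j+a_0\ot z_j-\sum_{i\ge1}t_{j,i}g_{j,i}.
\end{align*}
So $Q$ lies in the span of the matrices $g_{j,i}\pm g'_{j,i}$, the matrices
$a_j\ot b_j$, and a basis of $a_0\ot Z$. These are $q+\mu$ matrices of rank
one. Hence $\mathbf R_\kk(T)\le q+\mu$.

\subsection{The lower bound}
Let $\Spec A$ be a subscheme of the Segre variety of length $\crk_\kk(T)$ whose
span contains $T$. Trivialize the three hyperplane bundles on it, as in Lemma
\ref{lem_presentation}. We obtain linear maps $U_1^*\to A$ and $U_2^*\to A$,
again omitted from the notation, and a linear map $Q\to A^*$,
$g\mapsto\lambda_g$, such that
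\[
\lambda_g(\alpha\beta)=g(\alpha,\beta)\qquad
\text{for }\alpha\in U_1^*,\ \beta\in U_2^* .
\]
We use dual bases $\alpha_0,\alpha_j$ and $\beta_{j,i},\xi_w$ as before. We may
assume that $u=1$ in $A$, where
\[
u=u_0\alpha_0+L,\qquad L=\sum_{j\in J}u_j\alpha_j,
\]
and $u_0$ and all $u_j$ are nonzero.

Let $N\subset A$ be the common kernel of the $\lambda_g$. The map
$g\mapsto\lambda_g$ is injective, so $c:=\dim N=\crk_\kk(T)-q$. Evaluating on
the $g_{j,i}$ and $g'_{j,i}$ shows that, for distinct $j,j'\in J$, the space
$N$ contains
\begin{align}
&\alpha_j\beta_{j',i},\label{equ_N1}\\
&(u-u_j\alpha_j)\beta_{j,0},\label{equ_N2}\\
&\alpha_j\xi_w-\sum_{i\ge1}\xi_w(p_{j,i})\,\alpha_0\beta_{j,i},
\quad\text{and}\label{equ_N3}\\
&\zeta_w:=\alpha_0\xi_w-\sum_{j\in J}\sum_{i\ge0}
\xi_w(p_{j,i})\,u_j^{-1}L\beta_{j,i}.\label{equ_N4}
\end{align}
By \eqref{equ_N4} we have a linear map $\pi\colon N^*\to X$,
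$\pi(f)=\sum_w f(\zeta_w)x_w$.

The subspace $Q_1=\{g\in Q\mid\lambda_g(LN)=0\}$ has codimension at most $c$.
For $g\in Q_1$ we also have $\lambda_g(\alpha_0N)=0$, because
$u_0\alpha_0=1-L$ in $A$. Let $\kappa_j(g)$ be the coefficient of
$a_j\ot b_{j,0}$ in $g$. These functionals on $Q$ are independent, so we can
fix $g\in Q_1$ with $\kappa_j(g)\ne0$ for all but at most $c$ indices $j$.

Define $f_j\in N^*$ by $f_j(a)=\lambda_g(\alpha_ja)$. Multiplying
\eqref{equ_N3} by $\alpha_0$ and \eqref{equ_N1} by $L$, we find
\[
\pi(f_j)=\sum_{i\ge1}\lambda_g(\alpha_0^2\beta_{j,i})\,p_{j,i}
-u_j^{-1}\sum_{i\ge0}\lambda_g(L\alpha_j\beta_{j,i})\,p_{j,i}.
\]
Multiplying \eqref{equ_N2} by $L$ gives
\[
u_j\lambda_g(L\alpha_j\beta_{j,0})=\lambda_g(L\beta_{j,0})=u_j\kappa_j(g).
\]
So $p_{j,0}$ has coefficient $-\kappa_j(g)/u_j$ in the expression for
$\pi(f_j)$. Therefore $\pi(N^*)$, which has dimension at most $c$, meets
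$P_j(\kk)$ whenever $\kappa_j(g)\ne0$. It misses $P_l(\kk)$ for at most $c/K$
values of $l$, and so $\mu\le c+c/K$. That is,
\[
c\ \ge\ \frac{K}{K+1}\,\mu\ =\ \mu-\frac{\mu}{K+1}.
\]
If $K\ge\mu$ this forces $c=\mu$. \qed

\section{Polynomial equations and vertex covers}\label{sec_complexity}

\subsection{Proof of Theorem \ref{thm_main}}

\begin{lemma}\label{lem_equations}
From a system $S$ of polynomial equations with rational coefficients one can
construct $\cP$ in polynomial time, such that for every field $\kk$ we have
$\mu_\kk(\cP)=2$ if $S$ has a solution in $\kk$, and $\mu_\kk(\cP)\ge3$
otherwise.
\end{lemma}

\begin{proof}
Introducing an unknown for every intermediate product, we may assume $S$ reads
\[
z\in\Lambda,\qquad z_{a(\nu)}z_{b(\nu)}=z_{c(\nu)}\quad(\nu=1,\dots,M),
\]
where $\Lambda\subset\QQ^n$ is defined by affine linear equations. If $\Lambda$
is empty, replace $S$ by the unsolvable system $z_1=0$, $z_2=1$, $z_1z_1=z_2$.

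Take a vector space with coordinates
$(\sigma,\tau;\ z_1,\dots,z_n;\ (v_\nu,w_\nu)_{\nu\le M})$, and put
\begin{align*}
f(z)&=\bigl(1,0;\ z;\ (z_{a(\nu)},-z_{c(\nu)})_\nu\bigr),\\
g(z)&=\bigl(0,1;\ z;\ (0,z_{b(\nu)})_\nu\bigr).
\end{align*}
Let $\cP$ consist of the affine subspaces
\begin{gather*}
P_1=f(\Lambda),\qquad P_2=g(\Lambda),\qquad
P_3=\{\sigma=1,\ \tau=-1,\ z=0\},\\
P_{3+\nu}=\{\sigma=1,\ v_\nu=\tau,\ w_\nu=0\}\qquad(\nu=1,\dots,M).
\end{gather*}
A linear subspace meeting $P_1$ and $P_2$ has dimension at least two. If its
dimension is two, it equals $\langle f(z),g(z')\rangle$ for some
$z,z'\in\Lambda(\kk)$. This plane meets $P_3$ if and only if $z=z'$. In that
case it meets $P_{3+\nu}$ if and only if $f(z)+\tau g(z)\in P_{3+\nu}$ for some
$\tau$, which means $\tau=z_{a(\nu)}$ and $\tau z_{b(\nu)}=z_{c(\nu)}$.
\end{proof}

Apply Theorem \ref{thm_formula}\ref{item_form} to this $\cP$ with $K=20$, and
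set $r=2q+4$. If $S$ has a solution in $\kk$, then $\mu_\kk(\cP)=2$ and
$\crk_\kk(F)=r$. Otherwise
\[
\crk_\kk(F)\ge2q+\tfrac{40}{25}\cdot3>r .
\]
For tensors apply Theorem \ref{thm_formula}\ref{item_tensor} with $K=3$, and
set $r=q+2$. In the solvable case $\crk_\kk(T)=r$, and otherwise
$\crk_\kk(T)\ge q+\frac34\cdot3>r$. \qed

\subsection{Proof of Corollary \ref{cor_equiv}}
Theorem \ref{thm_main} reduces $\mathrm{HN}(\kk)$ to cactus rank. For the
converse, we may assume $F\neq 0$ and $r\le\dim S^dV$, as $d$-th powers span
$S^dV$. A presentation can be enlarged by taking its product with copies of
$\kk$. So by Lemma \ref{lem_presentation}, $\crk_\kk(F)\le r$ if and only if
there exist:
\begin{itemize}
\item a commutative, associative product on $A=\kk^r$ with an identity,
\item a linear map $\varphi\colon V^*\to A$ and $u\in V^*$ with $\varphi(u)=1$,
and
\item $\lambda\in A^*$ with $\lambda(\varphi(\Theta))=\Theta\hk F$ for all
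monomials $\Theta$ of degree $d$.
\end{itemize}
For fixed $d$ this is a system of polynomial equations of polynomial size.

For $T\in V_1\ot V_2\ot V_3$ we may assume $r\le\dim (V_1\ot V_2\ot V_3)$. We
ask instead for three maps $\varphi_i\colon V_i^*\to A$, each with $1$ in its
image, such that
\[
T(\alpha,\beta,\gamma)
=\lambda\bigl(\varphi_1(\alpha)\varphi_2(\beta)\varphi_3(\gamma)\bigr).
\]
Such maps define a morphism from $\Spec A$ to the Segre variety. Its image has
length at most $r$, and the span of the image contains $T$. Conversely, any
such subscheme provides these maps after choosing affine charts. \qed

\subsection{Proof of Theorem \ref{thm_approx}}
Let $\Gamma$ be a graph with vertices $1,\dots,s$ and $m\ge 1$ edges, and let
$\tau(\Gamma)$ be the least size of a set of vertices meeting every edge. We
use the following consequence of the PCP theorem, see \cite{AK,CC}:

\smallskip
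\emph{There is a constant $\delta>0$ such that it is NP-hard, given a graph
$\Gamma$ of maximum degree three and an integer $t$, to distinguish between
$\tau(\Gamma)\le t$ and $\tau(\Gamma)\ge(1+\delta)t$.}
\smallskip

Let $\cP_\Gamma$ be the list of affine lines through $x_v$ and $x_w$, one for
each edge $\{v,w\}$. Note $|\cP_\Gamma|=2m$.

\begin{lemma}\label{lem_cover}
For every field $\kk$ we have $\mu_\kk(\cP_\Gamma)=\tau(\Gamma)$.
\end{lemma}

\begin{proof}
If a set $C$ of vertices meets every edge, then
$\langle x_v\mid v\in C\rangle$ meets every line. Conversely, suppose $Z$ meets
every line. Let $C$ be the set of positions of the first nonzero coordinates of
the nonzero vectors in $Z$, so $|C|=\dim Z$. Any point on the line through
$x_v$ and $x_w$ is nonzero and supported in $\{v,w\}$. Hence $C$ meets every
edge.
\end{proof}

Since $\tau(\Gamma)\ge m/3$, we may assume $m\le3t$. Fix $K$ with
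\[
(1+\delta)\frac{K}{K+5}\ge1+\frac\delta2 .
\]
Apply Theorem \ref{thm_formula}\ref{item_form} to $\cP_\Gamma$ and set
$r=2q+2t$. We have $q\le48dKt$, so $r\le97dKt$. If $\tau(\Gamma)\le t$, then
$\crk_\kk(F)\le r$. If $\tau(\Gamma)\ge(1+\delta)t$, then
\[
\crk_\kk(F)\ \ge\ r+\delta t\ \ge\ \Bigl(1+\frac{\delta}{97dK}\Bigr)r .
\]
For tensors apply Theorem \ref{thm_formula}\ref{item_tensor} and set $r=q+t$,
so $r\le13Kt$. In the first case $\mathbf R_\kk(T)\le r$, and in the second
\[
\crk_\kk(T)\ \ge\ r+\frac{\delta t}{2}\ \ge\ \Bigl(1+\frac{\delta}{26K}\Bigr)r .
\]
Thus the theorem holds with $\varepsilon=\delta/(97K)$. \qed

\begin{thebibliography}{99}

\bibitem{AK} P.~Alimonti and V.~Kann, \emph{Some APX-completeness results for
cubic graphs}, Theoret. Comput. Sci. \textbf{237} (2000), 123--134.

\bibitem{BBM} A.~Bernardi, J.~Brachat and B.~Mourrain, \emph{A comparison of
different notions of ranks of symmetric tensors}, Linear Algebra Appl.
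\textbf{460} (2014), 205--230.

\bibitem{BR} A.~Bernardi and K.~Ranestad, \emph{On the cactus rank of cubic
forms}, J. Symbolic Comput. \textbf{50} (2013), 291--297.

\bibitem{BT} A.~Bernardi and D.~Taufer, \emph{Waring, tangential and cactus
decompositions}, J. Math. Pures Appl. \textbf{143} (2020), 1--30.

\bibitem{BIJL} M.~Bl\"aser, C.~Ikenmeyer, G.~Jindal and V.~Lysikov,
\emph{Generalized matrix completion and algebraic natural proofs}, Proceedings
of STOC 2018, 1193--1206.

\bibitem{BB} W.~Buczy\'nska and J.~Buczy\'nski, \emph{Secant varieties to high
degree Veronese reembeddings, catalecticant matrices and smoothable Gorenstein
schemes}, J. Algebraic Geom. \textbf{23} (2014), 63--90.

\bibitem{Bucz} J.~Buczy\'nski, \emph{Cactus barriers}, arXiv:2602.11309.

\bibitem{CC} M.~Chleb\'\i k and J.~Chleb\'\i kov\'a, \emph{Complexity of
approximating bounded variants of optimization problems}, Theoret. Comput.
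Sci. \textbf{354} (2006), 320--338.

\bibitem{Der} H.~Derksen, \emph{Matrix completion and tensor rank}, Linear
Multilinear Algebra \textbf{64} (2016), 680--685.

\bibitem{Gal} M.~Ga{\l}\c{a}zka, \emph{Vector bundles give equations of cactus
varieties}, Linear Algebra Appl. \textbf{521} (2017), 254--262.

\bibitem{Has} J.~H{\aa}stad, \emph{Tensor rank is NP-complete}, J. Algorithms
\textbf{11} (1990), 644--654.

\bibitem{IK} A.~Iarrobino and V.~Kanev, \emph{Power sums, Gorenstein algebras,
and determinantal loci}, Lecture Notes in Mathematics 1721, Springer, 1999.

\bibitem{JJ} J.~Jagie{\l}{\l}a and J.~Jelisiejew, \emph{Unrestrictions and
concise secant varieties}, arXiv:2604.24879.

\bibitem{RS} K.~Ranestad and F.-O.~Schreyer, \emph{On the rank of a symmetric
form}, J. Algebra \textbf{346} (2011), 340--342.

\bibitem{SS} M.~Schaefer and D.~\v Stefankovi\v c, \emph{The complexity of
tensor rank}, Theory Comput. Syst. \textbf{62} (2018), 1161--1174.

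\bibitem{Shi} Y.~Shitov, \emph{How hard is the tensor rank?},
arXiv:1611.01559.

\bibitem{Sta} R.~P.~Stanley, \emph{Hilbert functions of graded algebras},
Adv. Math. \textbf{28} (1978), 57--83.

\bibitem{Swe} J.~Swernofsky, \emph{Tensor rank is hard to approximate},
Proceedings of APPROX/RANDOM 2018, LIPIcs 116, Art.~26.

\end{thebibliography}

\end{document}
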